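# Locally uniformly rotund norms and the Namioka property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC compact spaces $K\subset L$ such that the Banach spaces $C(K)$ and $C(L)$ are isomorphic, $L$ has the Namioka property, and $K$ does not. The space $C(K)$ has an equivalent locally uniformly rotund norm, but no such norm is pointwise lower semicontinuous. It is $\sigma$-fragmented in the weak topology and not in the pointwise topology.

**Key words:** separate and joint continuity, co-Namioka compact spaces, locally uniformly rotund norms, $\sigma$-fragmentability, $\Delta$-Baire spaces.

---

A compact space $K$ is *co-Namioka*, or has the *Namioka property*, if for every Baire space $X$ and every separately continuous $f:X\times K\to\mathbb R$ there is a dense $G_\delta$-set $A\subset X$ such that $f$ is continuous at each point of $A\times K$. A norm is *locally uniformly rotund* (LUR) if $\|x_n\|\to\|x\|$ and $\|x+x_n\|\to2\|x\|$ imply $\|x-x_n\|\to0$. Let $\tau$ be the weak or the pointwise topology of $C(K)$. A norm is *$\tau$-Kadec* if $\tau$ agrees with the norm topology on its unit sphere. The space $(C(K),\tau)$ is *$\sigma$-fragmented* if for each $\varepsilon>0$ it is a countable union of sets in which every nonempty subset has a nonempty relatively $\tau$-open part of norm diameter less than $\varepsilon$. We write $C_p(K)$ for $C(K)$ with the pointwise topology.

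The study of co-Namioka spaces goes back to Namioka's theorem [1] of 1974 and to Talagrand's example [2] of a compact space without the property. Deville and Godefroy [3] and Jayne, Namioka and Rogers [4, 5] linked it with renorming. Each of the following conditions implies the next:

1. $C(K)$ has an equivalent pointwise lower semicontinuous LUR norm;
2. $C(K)$ has an equivalent pointwise Kadec norm;
3. $C_p(K)$ is $\sigma$-fragmented;
4. $K$ is co-Namioka.

An arbitrary LUR norm is weakly Kadec, and so gives $\sigma$-fragmentability of the weak topology [4, 5]. This leaves the following problem: *is $K$ co-Namioka whenever $C(K)$ has an equivalent LUR norm?* In the same way one asks whether conditions 1–3 follow from their weak counterparts, and whether conditions 1–4 depend only on the isomorphism class of $C(K)$.

For scattered $K$ the answer to the first question is positive; see Haydon [6, §1], where the gap between the two topologies in the general case is pointed out. The LUR norms constructed for Valdivia compacta [3] and for the Rosenthal compacta of [7] are pointwise lower semicontinuous. The scattered spaces without the Namioka property that come from trees [8, 9] have no LUR norm on $C(K)$ at all. To our knowledge the questions above have remained open. We answer all of them negatively (Theorem 3). Spaces are Tychonoff and Banach spaces are real.

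We use terminology from Reznichenko's work [10] on the continuity of the inverse in paratopological groups. A set $P\subset X\times X$ is a *semi-neighbourhood of the diagonal* if each section $P_x=\{y:(x,y)\in P\}$ is an open neighbourhood of $x$.

**Definition.** A semi-neighbourhood of the diagonal $P$ is *thin* if $\overline P$ contains no square $W\times W$ with $W$ open and nonempty.

The spaces with no thin semi-neighbourhood are the *$\Delta$-Baire* spaces of [10]. There an open square is used to prove continuity. We use its absence to disprove continuity. Subsets of $X$ are identified with points of the cube $\{0,1\}^X$.

**Theorem 1.** *Let $P$ be a thin semi-neighbourhood of the diagonal of a nonempty space $X$. Let $K\subset\{0,1\}^X$ be a compact family of clopen subsets of $X$ that contains every $P_x$. Define $e:X\times K\to\{0,1\}$ by $e(x,k)=1$ if and only if $x\in k$. Then $e$ is separately continuous and has a point of discontinuity in every set $\{x\}\times K$. In particular, if $X$ is Baire, then $K$ is not co-Namioka.*

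**Proof.** The function $e(x,\cdot)$ is a coordinate projection, and $e(\cdot,k)$ is the indicator of a clopen set. Suppose that $e$ is continuous at all points of $\{x\}\times K$. By compactness, $x$ has an open neighbourhood $W$ on which every $e(\cdot,k)$ is constant. If $y\in W$, then $y\in P_y\in K$, so $W\subset P_y$. Thus $W\times W\subset P$, which is impossible. ∎

The order of the Sorgenfrey line is a thin semi-neighbourhood on a Baire space. We shall use the order of a tree instead, with the cones as sections. A punctured cone cannot belong to $K$, since its vertex would then be isolated. We arrange that its indicator is nevertheless a multiple of an *average* of members of $K$. Measures on $K$ will then isolate the vertex, although finitely many points of $K$ cannot.

Let $\lambda$ be the Haar probability measure on the Cantor set $2^\omega$. Let $(D_n)_{n\in\omega}$ enumerate its clopen subsets of measure $1/2$. Put
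$$S_\xi=\{n:\xi\in D_n\}\quad(\xi\in2^\omega),\qquad \mathcal A=\{S\subset\omega: S\subset S_\xi\text{ for some }\xi\}.$$
The family $\mathcal A$ is hereditary and contains all singletons. By compactness, a set belongs to $\mathcal A$ as soon as all its finite subsets do, so $\mathcal A$ is closed in $\{0,1\}^\omega$.

Call $S\subset\omega$ *small* if it is a finite union of members of $\mathcal A$, and *large* otherwise. The small sets form the ideal introduced by Solecki [11] in connection with Fatou's lemma. We need two of its properties.

(S1) *The set $\omega$ is large.* Indeed, every finite subset of $2^\omega$ is disjoint from some $D_n$.

(S2) *For every $r$, each large set $S$ has a finite subset that is not covered by $r$ members of $\mathcal A$.* Indeed, the open sets $(2^\omega\setminus D_n)^r$, $n\in S$, cover $(2^\omega)^r$, and we take a finite subcover.

Let $T$ be the set of injective maps $z$ from countable ordinals to $\omega$ for which $N_z=\omega\setminus\operatorname{ran}z$ is large. Order $T$ by extension. By (S1), it is a nonempty tree, and $|T|\le\mathfrak c$. The immediate successors of $z$ are the sequences $z^\frown n$, $n\in N_z$; we call them *siblings* of one another. Any two nodes have a *meet*, their longest common initial segment. For $y\in T$ and $S\subset N_y$ put
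$$[y]=\{z\in T:z\ge y\},\qquad [y,S]=\bigcup_{n\in S}[y^\frown n].$$
Then $[y,\emptyset]=\emptyset$ and $[y,N_y]=[y]\setminus\{y\}$. The map $S\mapsto[y,S]$ from $\{0,1\}^{N_y}$ to $\{0,1\}^T$ is continuous.

For $z\in T$ and a small set $S\subset N_z$ put
$$U(z,S)=\{w\in T:w\ge z,\ S\subset N_w\}.$$
If $w\in U(z,S)\cap U(z',S')$, then $U(w,S\cup S')$ lies in this intersection. Hence there is a topology on $T$ in which the sets $U(z,S)$ are open and form a base at $z$. From now on $X$ denotes $T$ with this topology.

The cones $[z]=U(z,\emptyset)$ are open and separate points. Each $U(z,S)$ is also closed. To see this, let $w\notin U(z,S)$. If $w<z$, say $w^\frown n\le z$, then $U(w,\{n\})$ misses $U(z,S)$. In all other cases $[w]$ misses it. Thus $X$ is a zero-dimensional Hausdorff space.

The tree of injections with co-infinite range, and the device of reserving integers during a game, appear in Haydon's work [6]. Here "co-infinite" is replaced by "having large complement".

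**Rules of the Banach–Mazur game.** Players $\beta$ and $\alpha$ alternately choose nonempty open sets $V_0\supset U_0\supset V_1\supset U_1\supset\cdots$, with $\beta$ choosing the sets $V_n$. Player $\alpha$ wins if $\bigcap_nU_n\ne\emptyset$. A space on which $\alpha$ has a winning strategy is Baire (see [12]).

**Theorem 2.** *Player $\alpha$ has a winning strategy on $X$, and $P=\{(z,w):z\le w\}$ is a thin semi-neighbourhood of the diagonal. Thus $X$ is Baire and not $\Delta$-Baire.*

**Proof.** In reply to $V_n$, player $\alpha$ chooses a basic set $U_n=U(z_n,S_n)\subset V_n$. By (S2), after adding to $S_n$ a finite subset of $N_{z_n}$, he may assume that $S_n$ is not covered by $n$ members of $\mathcal A$.

For $m\ge n$ we have $z_m\in U_n$, that is, $z_m\ge z_n$ and $S_n\subset N_{z_m}$. So $z=\bigcup_nz_n$ is an injection on a countable ordinal, and $\omega\setminus\operatorname{ran}z$ contains every $S_n$. This complement is therefore large. Hence $z\in T$ and $z\in\bigcap_nU_n$.

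The section $P_z=[z]$ is open and contains $z$. Given a basic set $U(z,S)$, take distinct $n,m$ in the large set $N_z\setminus S$. Both $z^\frown n$ and $z^\frown m$ belong to $U(z,S)$, and the open set $[z^\frown n]\times[z^\frown m]$ misses $P$. So $U(z,S)\times U(z,S)\not\subset\overline P$. ∎

We now define the two compact spaces. The *tails* of $N_y$ are the sets $N_y^n=\{m\in N_y:m\ge n\}$, $n\in N_y$. They are large, and they converge to $\emptyset$ as $n\to\infty$. Hence the families
$$\mathcal A_y=\{S\in\mathcal A:S\subset N_y\},\qquad \mathcal B_y=\mathcal A_y\cup\{N_y^n:n\in N_y\}$$
are closed in $\{0,1\}^{N_y}$. Define subspaces $K\subset L$ of $\{0,1\}^T$ by
$$K=\{[y]:y\in T\}\cup\{[y,S]:y\in T,\ S\in\mathcal A_y\},$$
$$L=\{[y]:y\in T\}\cup\{[y,S]:y\in T,\ S\in\mathcal B_y\}.$$
Every member of $L$ is an upward closed set in which any two distinct minimal nodes are siblings.

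**Proposition 1.** *The spaces $K$ and $L$ are compact, and every point of $L\setminus K$ is isolated in $L$.*

**Proof.** Consider the following conditions on $k\subset T$.

(i) The set $k$ is upward closed.

(ii) If $u,v\in k$ are incomparable and their meet $y$ is not in $k$, then the immediate successors of $y$ lying below $u$ and $v$ are in $k$.

(iii) If $y\notin k$, then $\{n\in N_y:y^\frown n\in k\}\in\mathcal B_y$.

Each condition defines a closed subset of $\{0,1\}^T$, and all members of $L$ satisfy them. Conversely, let $k$ satisfy (i)–(iii). It is the union of the cones over its minimal nodes. If it has at most one minimal node, it is empty or a cone. Otherwise (ii) shows that any two of its minimal nodes are siblings. Then $k=[y,S]$ for some $y\notin k$, and $S\in\mathcal B_y$ by (iii). Thus $L$ is closed. The same argument with $\mathcal A_y$ applies to $K$.

A point of $L\setminus K$ has the form $[y,N_y^n]$. Choose a finite set $F\subset N_y^n$ with $n\in F$ and $F\notin\mathcal A$. The conditions
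$$y\notin k,\qquad y^\frown m\in k\ \ (m\in F),\qquad y^\frown m\notin k\ \ (m\in N_y,\ m<n)$$
define a neighbourhood of this point. If $k\in L$ satisfies them, then $k=[y,S]$, where $S\in\mathcal B_y\setminus\mathcal A$ and $\min S=n$. So $S=N_y^n$. ∎

**Proposition 2.** *Every member of $K$ is clopen in $X$, and $K$ is not co-Namioka.*

**Proof.** We have seen that cones are clopen. Let $S\in\mathcal A_y$. The set $[y,S]$ is open. Its complement is the union of the open sets $X\setminus[y]$, $[y,N_y\setminus S]$ and $U(y,S)$. Since $K$ contains all the cones, Theorems 1 and 2 apply. ∎

To renorm $C(L)$ we use the following theorem of Moltó, Orihuela and Troyanski [13], in the form due to Raja [14]; see also [15].

*Let $E$ be a Banach space and $F\subset E^*$ a norming subspace. Suppose that for every $\varepsilon>0$ the space $E$ is a countable union of sets $E_n$ such that each $x\in E_n$ lies in a $\sigma(E,F)$-open half-space $H$ with $\operatorname{diam}(E_n\cap H)<\varepsilon$. Then $E$ has an equivalent $\sigma(E,F)$-lower semicontinuous LUR norm.*

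The next lemma is a form of the known transfer of LUR norms from $c_0(\Gamma)$, developed in [15]. We include its proof.

**Lemma.** *Let $E$ and $F$ be as above. Let $(\mu_\gamma)_{\gamma\in\Gamma}$ be a family in $F$ such that $(\mu_\gamma(x))_\gamma\in c_0(\Gamma)$ for all $x\in E$. Let $E_M$, for finite $M\subset\Gamma$, be separable subspaces of $E$ that increase with $M$. Suppose that every $x\in E$ lies in the norm closure of*
$$\bigcup\{E_M: M\text{ is finite and }\mu_\gamma(x)\ne0\text{ for all }\gamma\in M\}.$$
*Then $E$ has an equivalent $\sigma(E,F)$-lower semicontinuous LUR norm.*

**Proof.** Fix $\varepsilon>0$ and a dense sequence $(v_{M,j})_j$ in each $E_M$. For $x\in E$ choose $\delta(x)>0$ so small that the finite set $M(x)=\{\gamma:|\mu_\gamma(x)|>\delta(x)\}$ satisfies $\|x-v_{M(x),j(x)}\|<\varepsilon$ for some $j(x)$. Choose a rational $\eta(x)>0$ such that $|\mu_\gamma(x)|>\delta(x)+2\eta(x)$ for all $\gamma\in M(x)$. Put $s(x)=\sum_{\gamma\in M(x)}|\mu_\gamma(x)|$. Then
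$$\sum_{\gamma\in M}|\mu_\gamma(x)|<s(x)-2\eta(x)\quad\text{whenever } |M|=|M(x)| \text{ and } M\ne M(x).\tag{$*$}$$

Split $E$ into countably many classes according to the values of $|M(x)|$, $j(x)$, $\eta(x)$ and $\lfloor s(x)/\eta(x)\rfloor$. A class with $|M(x)|=0$ has diameter at most $2\varepsilon$. For $x$ in any other class, write $\eta=\eta(x)$ and put
$$H=\Big\{x'\in E:\sum_{\gamma\in M(x)}\operatorname{sgn}(\mu_\gamma(x))\,\mu_\gamma(x')>s(x)-\eta\Big\}.$$
This half-space contains $x$. If $x'\in H$ lies in the class of $x$, then
$$\sum_{\gamma\in M(x)}|\mu_\gamma(x')|>s(x)-\eta>s(x')-2\eta.$$
By $(*)$ applied to $x'$, we get $M(x')=M(x)$. Hence $\|x'-v_{M(x),j(x)}\|<\varepsilon$. So $H$ meets the class in a set of diameter at most $2\varepsilon$, and the theorem quoted above applies. ∎

We shall repeatedly use the Stone–Weierstrass theorem: on a closed subset of a Cantor cube, the functions that depend on finitely many coordinates are uniformly dense among the continuous functions.

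**Proposition 3.** *The space $C(L)$ has an equivalent pointwise lower semicontinuous LUR norm.*

**Proof.** Let $F$ be the linear span of the evaluations at points of $L$. To each $y\in T$ we attach the following members of $F$:
$$\mu_y(f)=f([y])-f([y,N_y]),$$
$$\mu_{y,S,n}(f)=2^{-n}\big(f([y,S])-f([y,S\setminus\{n\}])\big).$$
Here $n\in N_y$, and either $S=N_y^n$, or $S$ is a finite member of $\mathcal A_y$ with $\max S=n$. In both cases $S\setminus\{n\}\in\mathcal B_y$. Let $\Gamma$ index all these functionals. Their norms are at most $2$.

We first show that $(\mu_\gamma(f))_\gamma\in c_0(\Gamma)$. By density, we may assume that $f$ depends only on the coordinates in a finite set $Z\subset T$. Then $\mu_y(f)=0$ unless $y\in Z$. Also $\mu_{y,S,n}(f)=0$ unless $y^\frown n\le z$ for some $z\in Z$. Since $z$ is injective, the pair $(z,n)$ determines at most one such $y$. For given $y$ and $n$ there are only finitely many admissible sets $S$. So for each $n$ only finitely many of the numbers $\mu_{y,S,n}(f)$ are nonzero. Their absolute values are at most $2^{1-n}\|f\|$, which proves the claim.

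Now let $f\in C(L)$ be arbitrary, and put $L_y=\{[y]\}\cup\{[y,S]:S\in\mathcal B_y\}$. Suppose that all functionals attached to $y$ vanish at $f$. Removing maxima one at a time, we get $f([y,S])=f(\emptyset)$ for finite $S\in\mathcal A_y$. By continuity this holds for all $S\in\mathcal A_y$. Next, $f([y,N_y^n])$ does not depend on $n$. It equals $f(\emptyset)$, because the tails converge to $\emptyset$. Finally, $f([y])=f([y,N_y])=f(\emptyset)$, since $N_y$ is itself a tail. Thus $f=f(\emptyset)$ on $L_y$.

Let $Y$ be the set of nodes having an attached functional that does not vanish at $f$. Since the sets $L_y$ cover $L$, we have shown that
$$f(k)\ne f(\emptyset)\ \Longrightarrow\ k\in L_y\setminus\{\emptyset\}\text{ for some }y\in Y.\tag{$**$}$$

Let $T_y$ consist of the nodes $z\le y$ and all their immediate successors. This set is countable and downward closed, and it contains all siblings of each of its nodes. We claim that if $k\in L_y\setminus\{\emptyset\}$, $k'\in L$ and $k\cap T_y=k'\cap T_y$, then $k=k'$. Indeed, all minimal nodes of $k$ lie in $T_y$. Take one of them, $u$. It is also minimal in $k'$. Every other minimal node of $k'$ is a sibling of $u$, and so lies in $T_y$. Hence $k$ and $k'$ are both the upward closure of their common trace on $T_y$.

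By this claim and $(**)$, any two members of $L$ with the same trace on $T_Y=\bigcup_{y\in Y}T_y$ give $f$ the same value. As $L$ is compact, $f$ factors continuously through the projection of $L$ to $\{0,1\}^{T_Y}$. So $f$ is a uniform limit of functions that depend on finitely many coordinates from $T_Y$.

For finite $M\subset\Gamma$, let $T_M$ be the union of the sets $T_y$ over the nodes $y$ to which the members of $M$ are attached. Let $E_M$ consist of the functions in $C(L)$ that depend only on the coordinates in $T_M$. Since $T_M$ is countable, $E_M$ is separable. All hypotheses of the lemma now hold. ∎

The next proposition carries out the averaging.

**Proposition 4.** *There is a linear operator $\Lambda:C(K)\to C(L)$ with $\|\Lambda\|\le3$ such that $\Lambda f|_K=f$ for all $f\in C(K)$.*

**Proof.** Put $\Lambda f=f$ on $K$. A point $k\in L\setminus K$ is uniquely of the form $[y,S]$ with $S$ a tail of $N_y$. Put
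$$\Lambda f(k)=2\int_{2^\omega}f([y,S\cap S_\xi])\,d\lambda(\xi)-f(\emptyset).$$
The integrand is defined because $S\cap S_\xi\in\mathcal A_y$. It is continuous because the sets $D_n$ are clopen. Thus $\Lambda$ is a linear operator into $\ell_\infty(L)$ of norm at most $3$. It suffices to prove that $\Lambda f$ is continuous when $f=g|_K$ and $g:\{0,1\}^T\to\mathbb R$ depends only on the coordinates in a finite set $Z$.

For $k=[y,S]$ as above, let $J=\{n\in S:[y^\frown n]\cap Z\ne\emptyset\}$. For $S'\subset S$, the value $g([y,S'])$ depends only on $S'\cap J$.

If $J=\emptyset$, the integrand equals $g(\emptyset)=g(k)$, so $\Lambda f(k)=g(k)$. If $J=\{n\}$, the integrand equals $g(k)$ on $D_n$ and $g(\emptyset)$ off $D_n$. Since $\lambda(D_n)=1/2$, again $\Lambda f(k)=g(k)$.

The case $|J|\ge2$ occurs for only finitely many $k$. Indeed, $y$ must then be the meet of two nodes of $Z$. For each such $y$, only finitely many of the disjoint cones $[y^\frown n]$ meet $Z$, so only finitely many tails $S$ give $J\ne\emptyset$.

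Thus $\Lambda f$ differs from $g|_L$ only on a finite subset of $L\setminus K$. These points are isolated by Proposition 1, so $\Lambda f$ is continuous. ∎

**Proposition 5.** *The Banach spaces $C(K)$ and $C(L)$ are isomorphic.*

**Proof.** By Proposition 1, the kernel of the restriction map $C(L)\to C(K)$ is $c_0(L\setminus K)$. By Proposition 4,
$$C(L)\cong C(K)\oplus c_0(L\setminus K).$$
Since $|L\setminus K|\le\mathfrak c$, we have $c_0(\mathfrak c)\oplus c_0(L\setminus K)\cong c_0(\mathfrak c)$. It is therefore enough to find a complemented copy of $c_0(\mathfrak c)$ in $C(K)$.

Fix $\xi\in2^\omega$. The set $S_\xi$ is infinite and has large complement. Hence the bijections $y_i:\omega\to S_\xi$, $i<\mathfrak c$, are pairwise incomparable nodes of $T$. Fix $n\notin S_\xi$, put $k_i=[y_i^\frown n]$, and let $g_i$ be the indicator of the clopen set
$$\{k\in K:y_i^\frown n\in k,\ y_i\notin k\}.$$
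The node $y_i^\frown n$ is minimal in every member of this set. For different $i$ these nodes are not siblings, so the clopen sets are pairwise disjoint. Moreover, $g_i(k_i)=1$ and $g_i(\emptyset)=0$. Thus the closed span of the $g_i$ is isometric to $c_0(\mathfrak c)$.

The cones $k_i$ are pairwise disjoint, so every neighbourhood of $\emptyset$ in $K$ contains all but finitely many of them. Hence
$$f\mapsto\sum_i\big(f(k_i)-f(\emptyset)\big)g_i$$
is a bounded projection onto this span. ∎

The same space also separates the Borel structures of $C(K)$. For $C(\beta\omega)$ the norm, weak and pointwise Borel $\sigma$-algebras are all different; see Marciszewski and Plebanek [16]. In our example only the pointwise one differs.

**Proposition 6.** *The norm and weak Borel subsets of $C(K)$ coincide, but some norm closed subset of $C(K)$ is not Borel in $C_p(K)$.*

**Proof.** By Propositions 3 and 5, $C(K)$ has an equivalent LUR norm, and this norm is weakly Kadec. In a Banach space with a weakly Kadec norm, the weak and norm Borel sets coincide (Edgar [17]).

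By Proposition 2, the map $\varphi:X\to C_p(K)$, $\varphi(z)=e(z,\cdot)$, is continuous. The cones separate points, so $\|\varphi(z)-\varphi(w)\|=1$ for $z\ne w$. Let $H\subset\{0,1\}^\omega$ be a Bernstein set: neither $H$ nor its complement contains an uncountable Borel set. Put $A=\{z\in X:\operatorname{ran}z\in H\}$. Then $\varphi(A)$ is norm closed.

Suppose that $\varphi(A)$ is Borel in $C_p(K)$. Then $A$ is Borel in $X$ and has the Baire property. So one of the sets $A$ and $X\setminus A$ contains a set $G=W\cap\bigcap_mG_m$, where $W$ is open and nonempty and the $G_m$ are open and dense.

For finite binary sequences $s$ we define moves $V_s$ of $\beta$, together with the replies $U(z_s,R_s)$ given by the strategy of Theorem 2. Start with $V_\emptyset=W\cap G_0$. Given $U(z_s,R_s)$, pick $n_s\in N_{z_s}\setminus R_s$ and put
$$V_{s0}=U(z_s^\frown n_s,R_s)\cap G_{|s|+1},\qquad V_{s1}=U(z_s,R_s\cup\{n_s\})\cap G_{|s|+1}.$$
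By the proof of Theorem 2, for each $b\in2^\omega$ the node $z_b=\bigcup_mz_{b|m}$ belongs to $\bigcap_mV_{b|m}\subset G$.

The map $b\mapsto\operatorname{ran}z_b=\bigcup_m\operatorname{ran}z_{b|m}$ is Borel. It is injective, because $n_s\in\operatorname{ran}z_b$ when $b$ extends $s0$, and $n_s\notin\operatorname{ran}z_b$ when $b$ extends $s1$. Its image is therefore an uncountable Borel set that is contained in $H$ or disjoint from $H$, a contradiction. ∎

Propositions 2, 3, 5 and 6, together with the implications recalled at the beginning, give the main result.

**Theorem 3.** *There are zero-dimensional compact spaces $K\subset L$ of weight at most $\mathfrak c$ with the following properties.*

*(a) The Banach spaces $C(K)$ and $C(L)$ are isomorphic.*

*(b) The space $C(L)$ has an equivalent pointwise lower semicontinuous LUR norm. Hence $C_p(L)$ is $\sigma$-fragmented and $L$ is co-Namioka.*

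*(c) The space $C(K)$ has an equivalent LUR norm and is $\sigma$-fragmented in the weak topology.*

*(d) The space $K$ is not co-Namioka. This is witnessed by a separately continuous function $X\times K\to\{0,1\}$, where $\alpha$ has a winning strategy in the Banach–Mazur game on $X$.*

*(e) The space $C_p(K)$ is not $\sigma$-fragmented. No equivalent norm on $C(K)$ is pointwise Kadec, and no equivalent LUR norm on $C(K)$ is pointwise lower semicontinuous.*

*(f) The norm and weak Borel $\sigma$-algebras of $C(K)$ coincide and are strictly larger than the pointwise one.*

## References

1. Namioka I. Separate continuity and joint continuity // Pacific J. Math. 1974. **51.** 515–531.
2. Talagrand M. Espaces de Baire et espaces de Namioka // Math. Ann. 1985. **270.** 159–164.
3. Deville R., Godefroy G. Some applications of projective resolutions of identity // Proc. London Math. Soc. 1993. **67.** 183–199.
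4. Jayne J.E., Namioka I., Rogers C.A. $\sigma$-fragmentable Banach spaces // Mathematika. 1992. **39.** 161–188, 197–215.
5. Jayne J.E., Namioka I., Rogers C.A. Topological properties of Banach spaces // Proc. London Math. Soc. 1993. **66.** 651–672.
6. Haydon R. Trees in renorming theory // Proc. London Math. Soc. 1999. **78.** 541–584.
7. Haydon R., Moltó A., Orihuela J. Spaces of functions with countably many discontinuities // Israel J. Math. 2007. **158.** 19–39.
8. Haydon R. Baire trees, bad norms and the Namioka property // Mathematika. 1995. **42.** 30–42.
9. Todorčević S. Representing trees as relatively compact subsets of the first Baire class // Bull. Cl. Sci. Math. Nat. Sci. Math. 2005. **30.** 29–45.
10. Reznichenko E.A. Continuity of the inverse in groups // Vestnik Moskov. Univ. Ser. 1. Mat. Mekh. 2022. N 4. 63–67.
11. Solecki S. Filters and sequences // Fund. Math. 2000. **163.** 215–228.
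12. Saint Raymond J. Jeux topologiques et espaces de Namioka // Proc. Amer. Math. Soc. 1983. **87.** 499–504.
13. Moltó A., Orihuela J., Troyanski S. Locally uniformly rotund renorming and fragmentability // Proc. London Math. Soc. 1997. **75.** 619–640.
14. Raja M. On locally uniformly rotund norms // Mathematika. 1999. **46.** 343–358.
15. Moltó A., Orihuela J., Troyanski S., Valdivia M. A Nonlinear Transfer Technique for Renorming. Lecture Notes in Math. Vol. 1951. Berlin: Springer, 2009.
16. Marciszewski W., Plebanek G. On Borel structures in the Banach space $C(\beta\omega)$ // J. Funct. Anal. 2014. **266.** 4041–4052.
17. Edgar G.A. Measurability in a Banach space // Indiana Univ. Math. J. 1977. **26.** 663–677.
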